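\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corollaryx}[theoremx]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Kb}{\overline K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
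\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Aut}{Aut}

\title[A dichotomy for linear independence of MZV's]{A dichotomy for linear independence of multiple zeta values over global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thakur conjectured that the multiple zeta values of $\F_q[\theta]$ are linearly independent over $\F_q$. Im, Kim and Ngo Dac recently disproved this. We decide the same question for every global function field, every place at infinity and every weighting by a function on a narrow ray class group.

If the weighting satisfies a parity condition at infinity, the $2^{w-1}$ values of weight $w$ span a space of dimension $O(\lambda^w)$ over $\F_p$, with $\lambda<2$. Otherwise there is no linear relation at all, even over the algebraic closure of the function field. For sums over monic elements, independence holds exactly when the place at infinity is not rational.
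\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Euler's multiple zeta values}

The real numbers
\[
\zeta(s_1,\dots,s_r)=\sum_{n_1>\dots>n_r>0}n_1^{-s_1}\cdots n_r^{-s_r}\qquad(s_1\ge2)
\]
are the classical multiple zeta values (MZV's). They satisfy many rational linear relations, and conjectures of Zagier and Hoffman describe the space that they span in each weight. In depth one, Euler's evaluation of $\zeta(2n)$ separates the even arguments from the odd ones. We show that over function fields this parity distinction decides whether any linear relation exists.

\subsection{Multiple zeta values in positive characteristic}

Let $X$ be a smooth projective geometrically connected curve of genus $g$ over a finite field $\F_q$ of characteristic $p$, with function field $K$. Fix a place $\infty$ of degree $\delta$, with valuation $v_\infty$ and residue field $\F_\infty\subset K_\infty$. Let $A$ be the ring of functions regular away from $\infty$, and let $\Kb\subset\mathbb C_\infty$ be an algebraic closure of $K$. Choose a uniformizer $\pi\in K$ at $\infty$. Let $\sgn\colon K_\infty^\times\to\F_\infty^\times$ be the leading coefficient with respect to $\pi$. Elements of sign $1$ are called monic.

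Following Goss \cite[\S8.2]{Gos96}, fix a homomorphism $\fa\mapsto[\fa]$ from the fractional ideals of $A$ to $\Kb^\times$ such that $[aA]=a/\sgn(a)$. Let $\fn$ be a nonzero ideal of $A$. Its narrow ray class group $G$ is the finite group of fractional ideals prime to $\fn$, modulo the $aA$ with $a$ monic and $a\equiv1\bmod\fn$. For a function $\varphi\colon G\to\overline\F_q$ and $s\ge1$, put
\[
S_d(s;\varphi)=\sum_{\deg\fa=d}\frac{\varphi(\fa)}{[\fa]^s},\qquad
S_{<d}(s;\varphi)=\sum_{0\le i<d}S_i(s;\varphi),
\]
where $\fa$ runs over the integral ideals prime to $\fn$. For a tuple $\bs=(s_1,\dots,s_r)$ of positive integers, of depth $r$ and weight $w(\bs)=\sum s_i$, define
\[
\zeta_\varphi(\bs)=\sum_{d_1>\dots>d_r\ge0}S_{d_1}(s_1;\varphi)\cdots S_{d_r}(s_r;\varphi)\in\mathbb C_\infty,
\qquad\zeta_\varphi(\emptyset)=1.
\]

If $\fn=A$ and $\varphi$ is the indicator of the trivial class, the sum runs over monic elements of $A$. We then write $\zeta_A(\bs)$. For $\delta=1$ these are Thakur's MZV's \cite{Tha04,CNDP}. The choice $\fn=A$, $\varphi=1$ gives the sum over all ideals, whose depth one case is the Goss zeta function. Characters give multiple $L$-values, and indicators of classes give multiple Hurwitz values.

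\subsection{Linear independence over $\F_q$}

For $A=\F_q[\theta]$, Thakur \cite{Tha09} conjectured that the $\zeta_A(\bs)$ are linearly independent over $\F_q$. Im, Kim and Ngo Dac \cite{IKND} proved this up to weight $2q$ and found a relation in weight $2q+1$. Hu, Huang, Lai and Li \cite{HHLL} then determined all the $\F_q$-linear relations, and Hu \cite{Hu} showed that the BCP relations of \cite{IKND} span them.

These arguments start from an explicit identity between power sums of $\F_q[\theta]$ and propagate it with the shuffle product. The identity is special to the projective line, and the shuffle formula does not carry over to a general $\varphi$.

\subsection{Linear relations over $K$}

For $\F_q[\theta]$, the analogues of the conjectures of Zagier and Hoffman are proved in \cite{ND21,CCM23,IKLNDP24}. Much less is available for other curves. When $\delta=1$, Lara Rodr\'iguez and Thakur \cite{LRT} found Eulerian MZV's in positive genus, and Chung, Ngo Dac and Pellarin \cite{CNDP} constructed such families on every curve. Matsuzuki \cite{Mat} obtained non-vanishing results. In depth one, Green and Ngo Dac \cite{GND} studied the algebraic relations on elliptic curves. We know of no result in the literature on linear independence in all depths for a curve of positive genus.

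\subsection{Main results and ingredients of the proofs}

For $\varepsilon\in\F_\infty^\times$, let $\iota(\varepsilon)\in G$ be the class of $aA$, where $a\equiv1\bmod\fn$ and $\sgn(a)=\varepsilon$. The homomorphism $\iota$ has kernel $\F_q^\times$ if $\fn=A$, and is injective otherwise. By class field theory its image is the inertia group at $\infty$ of the narrow ray class field.

\begin{definition}
An integer $s\ge1$ is \emph{$\varphi$-even} if
\[
\varphi(\iota(\varepsilon)x)=\varepsilon^{-s}\varphi(x)\qquad\text{for all }\varepsilon\in\F_\infty^\times,\ x\in G.
\]
\end{definition}

For $\varphi\ne0$, the $\varphi$-even integers form either one residue class modulo $q^\delta-1$ or the empty set. For Thakur's MZV's with $\delta=1$ they are the multiples of $q-1$.

\begin{theoremx}\label{thm:A}
Let $X$, $\infty$, $\fn$ and $\varphi\neq0$ be arbitrary. The following are equivalent.
\begin{enumerate}[\normalfont(1)]
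\item The values $\zeta_\varphi(\bs)$ are linearly independent over $\F_p$.
\item The values $\zeta_\varphi(\bs)$ are linearly independent over $\Kb$.
\item No integer is $\varphi$-even.
\end{enumerate}
\end{theoremx}

Both directions come in a stronger form.

\begin{theoremx}\label{thm:B}
For every $\varphi$, the values $\zeta_\varphi(\bs)$, where $\bs$ runs over all tuples with no $\varphi$-even entry (including $\emptyset$), are linearly independent over $\Kb$.
\end{theoremx}

\begin{theoremx}\label{thm:C}
Suppose that some integer is $\varphi$-even. Then there are elements $\rho_\bt\in\Kb$, not all zero, indexed by the triples $\bt$ of some fixed weight, such that
\[
\sum_\bt\rho_\bt\,\zeta_\varphi(\bu,\bt,\bv)=0\qquad\text{for all tuples }\bu,\bv.
\]
Moreover, the $\F_p$-span of the $\zeta_\varphi(\bs)$ of weight $w$ has dimension $O(\lambda^w)$ for some $\lambda<2$.
\end{theoremx}

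\begin{corollaryx}\label{cor:D}
Let $X$ be any curve.
\begin{enumerate}[\normalfont(1)]
\item If $\delta>1$, all the $\zeta_A(\bs)$ are linearly independent over $\Kb$. Their span in weight $w\geq1$ has dimension $2^{w-1}$.
\item If $\delta=1$, the $\zeta_A(\bs)$ are linearly dependent over $\F_p$ in every large weight. Those with no entry divisible by $q-1$ are linearly independent over $\Kb$.
\item The MZV's summed over all ideals, and the multiple $L$-values of any character, are linearly dependent over $\F_p$ in every large weight.
\item If $\fn\ne A$, the multiple Hurwitz values of one class are linearly independent over $\Kb$ if and only if $q^\delta>2$.
\end{enumerate}
\end{corollaryx}

Theorem \ref{thm:C} is an existence statement. When $\varphi$-even integers exist, we determine neither the first weight with a relation nor the whole space of relations.

The proofs have four ingredients.

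First, we interpolate power sums by rational functions on a fixed curve. This follows ideas of Thakur \cite{Tha93} and Anderson \cite{And94,And06} on shtuka functions. The additional point that we need is a bound for the degrees of these functions in terms of the digits of the exponent rather than its size.

Second, we show that the series $\sum_dS_d(s;\varphi)$ telescopes only when $s$ is $\varphi$-even. We read off its pole at a prime of large degree, and choose that prime by Chebotarev's theorem so as to detect inertia at $\infty$.

Third, we pass from functions to numbers by Mahler's method. Its use for function field periods goes back to Denis; see \cite{Fer}. Our criterion, Lemma \ref{lem:mahler}, is close to a theorem of Corvaja and Zannier \cite{CZ}, and its proof is inspired by Adamczewski and Faverjon \cite{AF}.

Finally, the degree bound forces linear relations among products of two power sums, and a dimension count turns these into Theorem \ref{thm:C}. No shuffle formula is used.

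\subsection*{Plan of the paper}

Section \ref{sec:interp} contains the interpolation and Section \ref{sec:cong} the congruences. Theorem \ref{thm:B} is proved in Section \ref{sec:B}. Theorem \ref{thm:C}, which needs only Section \ref{sec:interp}, is proved in Section \ref{sec:C}. Section \ref{sec:A} concludes.

\section{Interpolation of power sums}\label{sec:interp}

We identify fractional ideals with divisors away from $\infty$, and write $L(D)$ for a Riemann--Roch space. Fix a nonzero ideal $\fn'\subset\fn$ with $\fn'\ne A$, and let $G'$ be its narrow ray class group. The auxiliary choices below are made for $\fn'$. We state the results for $\fn$, and they hold for $\fn'$ with the same choices.

\subsection{Rational sequences and heights}\label{sec:frames}

A \emph{frame} is a pair $(k,e)$, where $k\subset\Kb$ is a finite extension of $K$ with field of constants $\F_Q$, $Q=q^e$. Then
\[
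\cF=\operatorname{Frac}(\Kb\otimes_{\F_Q}k)
\]
is a function field in one variable over $\Kb$. For $n\ge0$, the map $a\otimes b\mapsto ab^{Q^n}$ defines a place $y_n$ of $\cF$. These places are distinct, so each $R\in\cF^\times$ has a finite nonzero value $R(y_n)$ for large $n$. The endomorphism $\sigma(a\otimes b)=a\otimes b^Q$ satisfies $(\sigma R)(y_n)=R(y_{n+1})$. Passing to a frame $(k',e')$ with $k'\supset k$ enlarges $\cF$ and replaces $y_n$ by a place above $y_{ne'/e}$.

A sequence $(x_d)$ in $\Kb$, given for large $d$, is \emph{rational} if for some frame there are $R_0,\dots,R_{e-1}\in\cF$ with $x_{i+en}=R_i(y_n)$ for large $n$. We identify sequences that agree for large $d$. Rational sequences form a ring $\cR$. It is stable under shifts of $d$ in both directions, since we may replace $k$ by $k^{1/Q}$. An element of $\cR$ whose terms are eventually nonzero is a unit.

Let $\infty'$ be the place of $k$ induced by $\mathbb C_\infty$. Call a frame \emph{large} if $k/K$ is normal, $k$ contains the narrow ray class field of $\fn'$, and $\infty'$ has residue field $\F_Q$. Every frame is contained in a large one. For a large frame, choose a uniformizer $z_0\in k$ at $\infty'$ and put $z_n=z_0^{Q^n}$. Expanding elements of $k$ in $\F_Q((z_0))$ gives an embedding
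\[
\cF\subset\Kb((z)).
\]
Each $R\in\cF$ converges on a punctured disc, $R(y_n)=R(z_n)$ for large $n$, and $\sigma$ is the substitution $z\mapsto z^Q$.

For a finite subset $\Sigma$ of a finite extension $\cF_1$ of $\cF$, put
\[
\hgt(\Sigma)=\frac1{[\cF_1:\cF]}\sum_v\max\bigl(0,\max_{x\in\Sigma}-v(x)\bigr),
\]
the sum being over the normalized valuations of $\cF_1/\Kb$. This joint height is subadditive for unions, and $\hgt(1/x)=\hgt(x)$. Any finite set of polynomials of degree at most $N$ in $\Sigma$, with coefficients in $\Kb$, has joint height at most $N\hgt(\Sigma)$. If $\Sigma\subset\cF$, its $\Kb$-span has dimension at most $\hgt(\Sigma)+1$.

\begin{lemma}\label{lem:height}
Let $\omega$ be a rational function on $X_\cF$. Its values at the points of $X(\Kb)$ that are not poles have bounded height. Its first $c$ Laurent coefficients at a fixed point of $X(\Kb)$, with respect to a uniformizer in $\Kb(X)$, have joint height $O(c)$.
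\end{lemma}

\begin{proof}
Write $\omega=\sum x_i\omega_i/\sum x_i'\omega_i'$ with $x_i,x_i'\in\cF$ and $\omega_i,\omega_i'\in\Kb(X)$. At any point of $X(\Kb)$, the Laurent coefficients of the numerator and denominator are $\Kb$-linear combinations of the $x_i,x_i'$. A nonzero value of $\omega$ is the quotient of two of them. The first $c$ coefficients of $\omega$ are polynomials of degree $O(c)$ in the $x_i,x_i'$ and the inverse of the leading coefficient of the denominator.
\end{proof}

\subsection{Reduction to a small quotient}

A superscript $(i)$ denotes the twist that raises coefficients to the power $q^i$ and fixes $K\subset\Kb(X)$. Let $\xi\in X(\Kb)$ be the point given by $K\subset\Kb$, so that $a(\xi^{(i)})=a^{q^i}$ for $a\in K$ and $i\in\mathbb Z$. For a finite multiset $J$ of positive integers and a rational function $h$, put
\[
\nu(J)=1-\sum_{j\in J}q^{-j},\qquad
h\langle J\rangle=h(\xi)^{-1}\prod_{j\in J}h(\xi^{(-j)}).
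\]
The symbol $h\langle J\rangle$ is multiplicative in $h$, and $a\langle J\rangle=a^{-\nu(J)}$ for $a\in K^\times$.

Let $U\subset K$ be an $\F_q$-subspace of dimension $N$. The Moore determinant of a basis of $U$ is nonzero. Hence for each $a\in K$ there is a unique
\[
b_a\in a+U\otimes\Kb\subset\Kb(X)
\]
that vanishes at $\xi^{(1)},\dots,\xi^{(N)}$. It is $\F_q$-linear in $a$ and depends only on $a$ modulo $U$. The next lemma uses additive interpolation on $U$, a technique familiar from Pellarin's $L$-series; see for instance \cite{HYY}.

\begin{lemma}\label{lem:reduce}
Let $W\subset K$ be a coset of a finite $\F_q$-subspace $U'\supset U$. If $1\le|J|\le(q-1)\dim(U'/U)$, then
\[
\sum_{a\in W\setminus0}a^{-\nu(J)}=\sum_{a\in(W/U)\setminus0}b_a\langle J\rangle .
\]
\end{lemma}

\begin{proof}
Let $l_1,\dots,l_N\in U\otimes\Kb$ be the basis dual to evaluation at $\xi^{(1)},\dots,\xi^{(N)}$, and put $P_j(Z)=\sum_{i=1}^Nl_i(\xi^{(-j)})Z^{q^i}$. Then $a^{q^{-j}}=b_a(\xi^{(-j)})+P_j(a)$. The polynomial $Z-P_0(Z)$ vanishes on $U$ and has degree at most $q^N$. It therefore equals
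\[
e_U(Z)=Z\prod_{u\in U\setminus0}(1-Z/u).
\]
For $a\notin U$ we get $b_a(\xi)=e_U(a)\neq0$ and $\sum_{u\in U}(a+u)^{-1}=b_a(\xi)^{-1}$.

Expand $a^{-\nu(J)}=a^{-1}\prod_{j\in J}\bigl(b_a(\xi^{(-j)})+P_j(a)\bigr)$ and sum over $a\in W\setminus0$. The term with no factor $P_j$ gives the right side of the lemma.

A term with $i\ge1$ factors $P_j$ has the form $B(a)M(a)$. Here $B$ is a product of $|J|-i$ linear functions on $K/U$, and $M$ is a polynomial of degree less than $iq^N$ with $M(0)=0$. So we may sum it over all of $W$. The polynomial $\sum_{u\in U}M(Z+u)$ is $U$-invariant, hence a polynomial in $e_U(Z)$ of degree less than $i$. We are left with the sum over the affine space $W/U$ of a polynomial function of degree less than $(q-1)\dim(U'/U)$. Such a sum is zero.
\end{proof}

\subsection{A shtuka function}

Choose a divisor $D_1$ of degree one on $X$, prime to $\fn'$ and $\infty$. By Lang's theorem for the Jacobian, there are a divisor $V$ of degree zero on $X_{\Kb}$ and $f\in\Kb(X)$ with
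\[
\dv f=V^{(1)}-V+\xi^{(1)}-D_1 .
\]
We may assume that $V$ avoids $X(\overline\F_q)$ and all the $\xi^{(i)}$. Indeed, $V$ is equivalent to a difference of fibres of two nonconstant functions, over values that we are free to choose. On the points to be avoided, the finite values of these functions lie in the perfect closure of a finite extension of $K\overline\F_q$, which is not $\Kb$.

Put $F_N=ff^{(1)}\cdots f^{(N-1)}$. Then
\begin{equation}\label{eq:FN}
\dv F_N=V^{(N)}-V+\xi^{(1)}+\dots+\xi^{(N)}-ND_1,\qquad F_{N+N'}=F_NF_{N'}^{(N)} .
\end{equation}

For an effective divisor $\fm$ supported on $\fn'+\infty$, let $\cO_\fm$ be the $\F_q$-algebra of functions on $\fm$. By Lang's theorem again, the equation
\begin{equation}\label{eq:lang}
\gamma^{(1)}=f\gamma,\qquad\gamma\in(\cO_\fm\otimes\Kb)^\times,
\end{equation}
defines an \'etale torsor under $\cO_\fm^\times$. Any solution satisfies $F_N\equiv\gamma^{(N)}/\gamma$ modulo $\fm$. Fix a solution $\gamma_1$ for $\fm=\fn'+\infty$.

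Choose a frame $(k,e)$ such that $f$, $\gamma_1$ and the points of $V$ are defined over $k$, and such that $e$ is a multiple of the order of $D_1$ in $G'$. Then $\delta\mid e$, and there is a monic $\varpi\in K$ with $\varpi\equiv1\bmod\fn'$ and $\dv\varpi=eD_1-(e/\delta)\infty$. Put
\[
\Lambda_n=\varpi^nF_{en}\in\Kb(X).
\]

\subsection{The interpolation formula}

For an integral ideal $\fb$ prime to $\fn$, for $\epsilon\in\{0,1\}$ and for $m\in\mathbb Z$, let
\[
W(\fb,\epsilon,m)=\{a\in1+\fn\fb^{-1}:\ v_\infty(a-\epsilon\pi^{-m})>-m\}.
\]

\begin{proposition}\label{prop:interp}
Fix $\fb$, $\epsilon$ and an integer $r$ with $\deg(\fb-\fn+r\infty)\ge2g-1$. Let $c$ and $\ell$ be integers with $1\le\ell\le(q-1)\delta(c-1)$.
\begin{enumerate}[\normalfont(1)]
\item For each multiset $J$ of size $\ell$ there is $R_J\in\cF$ such that, for all $n\ge0$,
\[
\sum_{a\in W(\fb,\epsilon,r+c+en/\delta)\setminus0}a^{-\nu(J)}=R_J(y_n)\,\Lambda_n\langle J\rangle .
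\]
\item Let $T$ be a set of at most $2\ell$ positive integers. The $R_J$ with $J\subset T$ have joint height $O(c^4q^{\delta c})$, uniformly in $c$, $\ell$ and $T$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: a formula for fixed $n$.} Put
\begin{gather*}
N_0=\deg(\fb-\fn+r\infty)+1-g,\qquad N=N_0+en,\qquad \fm=\fn+c\infty,\\
D=\fb-\fn+(r+en/\delta)\infty,\qquad\Theta=\fb-\fn+r\infty-N_0D_1 .
\end{gather*}
By Riemann--Roch, $U=L(D)$ has dimension $N$. The set $W=W(\fb,\epsilon,r+c+en/\delta)$ is a coset of $U'=L(D+(c-1)\infty)$, and $\dim U'/U=\delta(c-1)$.

Let $E_n=\Theta+V^{(N)}-V$, of degree $g-1$. By \eqref{eq:FN},
\[
D-\xi^{(1)}-\dots-\xi^{(N)}+\dv(\varpi^nF_N)=E_n .
\]
The Moore determinant shows that $L(E_n)=0$, so $H^1(E_n)=0$ as well. Taking polar parts along $\fm$ therefore identifies $L(E_n+\fm)$ with $M\otimes\Kb$, where $M=H^0(\cO(\Theta+\fm)/\cO(\Theta))$.

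The map $a\mapsto\varpi^{-n}a$ identifies $W/U$ with the set $\mathcal P\subset M$ of classes that equal $1$ along $\fn$ and whose term of order $-r-c$ at $\infty$ is $\epsilon\pi^{-r-c}$. This set does not depend on $n$ and has $q^{\delta(c-1)}$ elements. It is stable under $\Gamma=\ker(\cO_\fm^\times\to\cO_{\fn+\infty}^\times)$.

Choose a solution $\gamma$ of \eqref{eq:lang} that agrees with $\gamma_1$ modulo $\fn+\infty$. For $x\in\mathcal P$, let $\beta_x\in L(E_n+\fm)$ have polar part $x\gamma/\gamma^{(N)}$. If $a$ corresponds to $x$, then $b_a=\varpi^nF_N\beta_x$. Lemma \ref{lem:reduce} gives
\begin{equation}\label{eq:special}
\sum_{a\in W\setminus0}a^{-\nu(J)}=\Lambda_n\langle J\rangle\,F_{N_0}^{(en)}\langle J\rangle\sum_{x\in\mathcal P\setminus0}\beta_x\langle J\rangle .
\end{equation}

\textbf{Step 2: letting $n$ vary.} For an object defined over $k$, a tilde denotes its base change along $k\to\cF$, $b\mapsto1\otimes b$. Objects without a tilde are base changed along $\Kb\subset\cF$. Let $\widetilde\gamma$ be a solution of $\widetilde\gamma^{(1)}=\widetilde f\,\widetilde\gamma$ modulo $\fm$ that agrees with $\widetilde\gamma_1$ modulo $\fn+\infty$. Its coordinates are separable algebraic over $1\otimes k$. They generate a Galois extension $\cF_1/\cF$, whose automorphisms multiply $\widetilde\gamma$ by elements of $\Gamma$.

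Let $\mathfrak O$ be a valuation ring of $\cF_1$ above $y_n$. It contains the field $1\otimes k$, hence the coordinates of $\widetilde\gamma^{\pm1}$. Reduction acts on $1\otimes k$ as the $Q^n$-th power. So $\widetilde\gamma$ reduces to $\eta\gamma^{(en)}$ for some $\eta\in\Gamma$, and the divisor
\[
\widetilde E=\Theta+\widetilde V^{(N_0)}-V
\]
on $X_{\mathfrak O}$ reduces to $E_n$. By cohomology and base change, $\cO(\widetilde E)$ has no cohomology. Thus $H^0(X_{\mathfrak O},\cO(\widetilde E+\fm))\simeq M\otimes\mathfrak O$, compatibly with reduction.

Let $\widetilde\beta_x$ be the section with polar part $x\gamma/\widetilde\gamma^{(N_0)}$. As a function on $X_{\cF_1}$ it does not depend on $n$, and it reduces to $\beta_{\eta^{-1}x}$. For $j\ge0$, the section $\xi^{(-j)}$ of $X_{\mathfrak O}$ meets neither $\widetilde E+\fm$ nor the divisor of $\widetilde F_{N_0}$. So evaluation there commutes with reduction. Moreover $\widetilde\beta_x(\xi)$ is a unit for $x\neq0$, because $b_a(\xi)\ne0$ for $a\notin U$. Define
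\[
R_J=\widetilde F_{N_0}\langle J\rangle\sum_{x\in\mathcal P\setminus0}\widetilde\beta_x\langle J\rangle .
\]
As $\Gamma$ permutes $\mathcal P\setminus0$, this element lies in $\cF$, and (1) follows from \eqref{eq:special}.

\textbf{Step 3: heights.} Use coordinates in an $\F_q$-basis of $\cO_\fm$. By Lemma \ref{lem:height}, the coordinates of $h=1/\widetilde f^{(N_0)}$ have joint height $O(c)$. The element $\chi=1/\widetilde\gamma^{(N_0)}$ satisfies $\chi^{(1)}=h\chi$. At a place of $\cF_1$, let $o_\chi,o_h\ge0$ be the largest pole orders of the coordinates of $\chi$ and $h$. Then $qo_\chi\le o_h+o_\chi$, so $o_\chi\le o_h$. Hence the coordinates of $\chi$ also have joint height $O(c)$.

Choose a nonconstant $\theta\in A$, with a pole of order $m$ at $\infty$, and a basis $(\omega_l)$ of $L(\widetilde E+\fn+m\infty)$ over $\cF$. These choices do not depend on $c$. Since $H^1(\widetilde E+\fn)=0$, induction on the pole order shows that the $\theta^i\omega_l$ with $0\le i<c$ span $L(\widetilde E+\fn+cm\infty)$. Select a basis among them.

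Comparing polar parts, the coordinates of $\widetilde\beta_x$ in this basis solve an invertible linear system of size $O(c)$. Its entries have joint height $O(c)$, by Lemma \ref{lem:height} and the bound for $\chi$. The values $\omega_l(\xi^{(-j)})$ have bounded height, and $\theta(\xi^{(-j)})\in\Kb$. Cramer's rule gives
\[
\hgt\bigl(\widetilde\beta_x(\xi^{(-j)})\bigr)=O(c^2),
\]
uniformly in $x$ and $j\ge0$. Also $\widetilde F_{N_0}(\xi^{(-j)})$ has bounded height.

The $R_J$ with $J\subset T$ are polynomials of degree $2\ell+2$ in $O(\ell q^{\delta c})$ of these elements and their inverses. Since $\ell=O(c)$, this proves (2).
\end{proof}

\subsection{Application to power sums}

Let $\fb$ run over a fixed set of integral representatives of $G$. An ideal in the class of $\fb$ is uniquely $a\fb$ with $a\in1+\fn\fb^{-1}$ monic. Hence
\begin{equation}\label{eq:Sd}
S_d(s;\varphi)=\sum_{\fb:\ \delta\mid d-\deg\fb}\frac{\varphi(\fb)}{[\fb]^s}\sum_{a\in W(\fb,1,(d-\deg\fb)/\delta)}a^{-s}.
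\end{equation}
If we allow all signs for $a$, each ideal occurs $q^\delta-1$ times, and $q^\delta-1=-1$ in $K$. When $s$ is $\varphi$-even, we have $\varphi(a\fb)[a\fb]^{-s}=\varphi(\fb)[\fb]^{-s}a^{-s}$ for every sign. In that case
\begin{equation}\label{eq:even}
S_{<d}(s;\varphi)=-\sum_\fb\frac{\varphi(\fb)}{[\fb]^s}\sum_{a\in W(\fb,0,\lceil(d-\deg\fb)/\delta\rceil)\setminus0}a^{-s}.
\end{equation}

Define $u_d=\Lambda_{\lfloor d/e\rfloor}(\xi)^{-1}$. This sequence stays fixed when the frame is enlarged later.

\begin{corollary}\label{cor:rational}
The sequence $u_{d+1}/u_d$ is a unit of $\cR$. For every $s\geq1$, the sequence $S_d(s;\varphi)/u_d^s$ is rational. If $s$ is $\varphi$-even, so is $S_{<d}(s;\varphi)/u_d^s$.
\end{corollary}

\begin{proof}
For fixed $i$, the number $F_i^{(en)}(\xi)$ is the value of $\widetilde F_i(\xi)\in\cF^\times$ at $y_n$. The first claim follows from $\Lambda_{n+1}/\Lambda_n=\varpi F_e^{(en)}$.

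Choose $q^i>s$, and let $J$ consist of $q^i-s$ copies of $i$. Then $q^i\nu(J)=s$. Since $\Lambda_n^{(i)}/\Lambda_n=F_i^{(en)}/F_i$,
\[
\Lambda_n\langle J\rangle^{q^i}=u_{en}^s\bigl(F_i^{(en)}(\xi)/F_i(\xi)\bigr)^{q^i-s}.
\]
Raise Proposition \ref{prop:interp}(1) to the power $q^i$, for one $r$ in each residue class modulo $e/\delta$, and substitute in \eqref{eq:Sd} and \eqref{eq:even}.
\end{proof}

We also need the standard estimate
\begin{equation}\label{eq:decay}
|S_d(s;\varphi)|\le\exp(-c_0q^d)\quad\text{for large $d$, with }c_0>0.
\end{equation}
To see it, write an inner sum of \eqref{eq:Sd} as a sum over a coset $a+U$. It is the coefficient of $Z^{s-1}$ in $1/(e_U(a)-e_U(Z))$. The coefficients of $e_U$ in degrees below $s$ are bounded independently of $d$, because $\fn\fb^{-1}$ is discrete. On the other hand $|e_U(a)|\ge|a|\,|\pi|^{1-|U|}$, and $\dim U=d+O(1)$.

\section{Congruences at primes of large degree}\label{sec:cong}

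Fix $s\ge1$. Since $\iota$ is injective at level $\fn'$, there is a character $\psi\colon G'\to\overline\F_q^\times$ with $\psi(\iota(\varepsilon))=\varepsilon^{-s}$. Put
\[
Z_d=S_{<d}(s;\psi).
\]
For $d\ge1$ we have $Z_d\equiv1$ and $S_{<d}(s;\varphi)\equiv\varphi(1)$ modulo the maximal ideal of $\mathbb C_\infty$. As $s$ is $\psi$-even, Corollary \ref{cor:rational} shows that $Z_d/u_d^s$ is a unit of $\cR$.

\subsection{Conjugating an identity}

Let $(k,e)$ be a large frame and $\alpha\in\Aut(k/K)$. We also write $\alpha$ for its images in $G'$ and $G$ under the Artin map, and put $\varphi^\alpha(x)=\varphi(\alpha x)$. Let $d_\alpha\in[0,e)$ be such that $b\mapsto(\alpha b)^{q^{d_\alpha}}$ is the identity on $\F_Q$. This map induces a $\Kb$-embedding $\alpha_*\colon\cF\to\cF$.

\begin{lemma}\label{lem:transfer}
Let $R,R_0\in\cF$, and suppose that for large $n$
\[
S_{<en}(s;\varphi)=R(y_n)Z_{en}+R_0(y_n).
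\]
Then for every $\alpha\in\Aut(k/K)$ and large $n$,
\[
S_{<d_\alpha+en}(s;\varphi^\alpha)=\psi(\alpha)\,(\alpha_*R)(y_n)\,Z_{d_\alpha+en}.
\]
\end{lemma}

\begin{proof}
Write $R=P_1/P$ and $R_0=P_0/P$, with $P,P_0,P_1$ finite sums of tensors $a\otimes b$. Fix $n$ and put $d=d_\alpha+en$.

Apply Chebotarev's theorem to the separable closure of $K$ in $k$. It gives infinitely many primes $\fp$ of $A$, each with a place $\mathfrak P$ of $\Kb$ above it, such that $b^{q^{\deg\fp}}\equiv\alpha b\bmod\mathfrak P$ for all $\mathfrak P$-integral $b\in k$. Looking at $\F_Q$, we see that $d+\deg\fp=en'$ for an integer $n'$. Discard finitely many $\fp$, so that $\deg\fp\ge d$, $\fp\nmid\fn'$, the hypothesis holds at $n'$, and all the $a,b$ above are $\mathfrak P$-integral. Then
\[
P(y_{n'})\equiv(\alpha_*P)(y_n)\pmod{\mathfrak P},
\]
and likewise for $P_0$ and $P_1$.

An ideal of degree less than $en'$ is either prime to $\fp$, or equal to $\fp\fa$ with $\deg\fa<d$. In the second case $\fa$ is prime to $\fp$. Some power $[\fa]^h$ is a generator of $\fa^h$, so $[\fa]$ is a $\mathfrak P$-unit for $\fa$ prime to $\fp$, and $[\fp]\equiv0$. Therefore
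\[
[\fp]^sS_{<en'}(s;\varphi)\equiv S_{<d}(s;\varphi^\alpha),\qquad
[\fp]^sZ_{en'}\equiv\psi(\alpha)Z_d\pmod{\mathfrak P}.
\]
Multiply the hypothesis at $n'$ by $[\fp]^sP(y_{n'})$. We find that
\[
(\alpha_*P)(y_n)\,S_{<d}(s;\varphi^\alpha)-\psi(\alpha)(\alpha_*P_1)(y_n)\,Z_d
\]
vanishes modulo $\mathfrak P$. This element of $\Kb$ does not depend on $\fp$, so it is zero. Finally, $(\alpha_*P)(y_n)\ne0$ for large $n$.
\end{proof}

\subsection{Telescoping forces parity}

\begin{proposition}\label{prop:telescope}
Let $(k,e)$ be any frame and let $R\in\cF$.
\begin{enumerate}[\normalfont(1)]
\item If $j\ne0$ is an integer and $R(y_n)u_{en}^j$ is constant for large $n$, then $R=0$.
\item If $S_{<en}(s;\varphi)-R(y_n)u_{en}^s$ is constant for large $n$, then $s$ is $\varphi$-even.
\end{enumerate}
\end{proposition}

\begin{proof}
Both hypotheses persist when the frame is enlarged, which we do as needed.

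(1) Suppose that $R\ne0$, and take $s=|j|$. Then $u_{en}^s$ is the value at $y_n$ of an element of $\cF$, and so $Z_{en}=R_0(y_n)$ for some $R_0\in\cF$. Apply Lemma \ref{lem:transfer} with $\varphi=0$ and $\alpha=1$ to the identity $0=-Z_{en}+R_0(y_n)$. It gives $Z_{en}=0$, which is false.

(2) The hypothesis can be written as $S_{<en}(s;\varphi)=R_1(y_n)Z_{en}+R_0$, with $R_1\in\cF$ and $R_0\in\Kb$. Let $\alpha\in\Aut(k/K)$. By Lemma \ref{lem:transfer}, $(\alpha_*R_1)(z_n)$ converges in $\mathbb C_\infty$ to an element congruent to $\varphi(\alpha)/\psi(\alpha)$. Thus $\alpha_*R_1$ lies in $\Kb[[z]]$, and this limit is its constant term.

Let $\tau$ belong to the inertia group at $\infty'$. It fixes $\F_Q$, so $(\tau\alpha)_*=\tau_*\alpha_*$. The map $\tau_*$ replaces $z$ by another uniformizer of $\F_Q((z))$, so it preserves constant terms of power series. Congruent elements of $\overline\F_q$ are equal, hence
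\[
\varphi(\tau\alpha)/\psi(\tau\alpha)=\varphi(\alpha)/\psi(\alpha).
\]
The elements $\alpha$ cover $G'$, and the elements $\tau$ cover $\iota(\F_\infty^\times)$. So $\varphi(\iota(\varepsilon)x)=\varepsilon^{-s}\varphi(x)$ for all $\varepsilon$ and $x$.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

\subsection{A linear independence criterion}

Let $\cF'$ be the algebraic closure of $\Kb(z)$ in $\Kb((z))$. If $\Kb(z)\subset\mathcal E\subset\cF'$, then $[\mathcal E:\mathcal E^p]\le p$. Since $z$ is not a $p$-th power in $\Kb((z))$, the extension $\Kb((z))/\mathcal E$ is separable. In particular $\Kb((z))/\cF'$ is regular.

\begin{lemma}\label{lem:mahler}
Let $k_1\subset\Kb$ be finite over $K$. Let $z_0\in k_1$ with $0<|z_0|<1$, and put $z_n=z_0^{Q^n}$. Let $\Psi_1,\dots,\Psi_m\in k_1((z))$ converge on a punctured disc. Suppose that for large $n$
\[
\sum_ix_i(n)\Psi_i(z_n)=0,
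\]
where $(x_1(n):\dots:x_m(n))\in\mathbb P^{m-1}(k_1)$ has logarithmic Weil height $O(Q^n)$. Then the $\Psi_i$ are linearly dependent over $\cF'$.
\end{lemma}

\begin{proof}
After restricting to an infinite set of $n$, renumbering and scaling, we have $|x_i(n)|\le1=x_1(n)$. Fix a nonprincipal ultrafilter on this set. For sequences $a=(a_n)$ in $\mathbb C_\infty$ with $\log|a_n|\le O(Q^n)$, put
\[
\ord a=\lim\frac{\log|a_n|}{\log|z_n|}\in\mathbb R\cup\{\infty\},
\]
the limit being along the ultrafilter. Modulo the sequences of order $\infty$, they form a valued field $\Omega$.

Let $\mathfrak o\subset k_1[[z]]$ be the discrete valuation ring of convergent power series, and $\mathcal K$ its fraction field. Evaluation at $(z_n)$ embeds $\mathcal K$ in $\Omega$ and preserves orders. The sequences $x_i(n)$ define $x_i\in\Omega$ with $\ord x_i\ge0$, $x_1=1$ and $\sum x_i\Psi_i=0$.

If $P$ is a polynomial over $k_1$ of total degree at most $N$, then $P(z_n,x(n))$ has height at most $C_1NQ^n+O_P(1)$. Liouville's inequality gives a constant $C$, independent of $P$, such that
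\begin{equation}\label{eq:liouville}
P(z,x)=0\quad\text{or}\quad\ord P(z,x)\le CN .
\end{equation}

Choose among the $x_i$ a transcendence basis of $k_1(z,x)$ over $k_1(z)$, with $t$ elements. We claim that it stays algebraically independent over $\mathcal K$. Suppose not. Then its monomials of degree at most $N$ generate a free $\mathfrak o$-module $M_N\subset\Omega$ of rank $O(N^{t-1})$. For $N'=\lfloor CN\rfloor+1$, the quotient $M_N/z^{N'}M_N$ has dimension $O(N^t)$ over $k_1$. But the polynomials over $k_1$ of degree at most $N$ in $z$ and the basis form a subspace of $M_N$ of dimension $\binom{N+t+1}{t+1}$. For large $N$, a nonzero one lies in $z^{N'}M_N$. This contradicts \eqref{eq:liouville}.

Thus $\mathcal K$ and $k_1(z,x)$ are free over $k_1(z)$. Let $\mathcal A$ be the algebraic closure of $k_1(z)$ in an algebraic closure of $\Omega$. Then $\mathcal A\mathcal K$ and $\mathcal A(x)$ are free over the algebraically closed field $\mathcal A$, hence linearly disjoint over it \cite[Ch.~VIII, \S4]{Lan}. So the $\Psi_i$ are linearly dependent over $\mathcal A$. Now embed $\mathcal A\mathcal K$ over $\mathcal K$ in an algebraic closure of $\Kb((z))$, and use the regularity of $\Kb((z))/\cF'$.
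\end{proof}

\subsection{The tails as power series}

Fix $w$. Let $\mathcal I$ be the set of tuples of weight at most $w$ with no $\varphi$-even entry. For $\bs\in\mathcal I$, restrict the sum defining $\zeta_\varphi(\bs)$ in three ways:
\begin{itemize}
\item $H_\bs(n)$ is the part with all $d_i<en$;
\item $M_\bs(n)$ is the part with all $d_i\in[en,e(n+1))$;
\item $T_\bs(n)$ is the part with all $d_i\ge en$.
\end{itemize}
All three equal $1$ for $\bs=\emptyset$. Then
\begin{equation}\label{eq:cut}
\zeta_\varphi(\bs)=\sum_{\bs=(\bu,\bv)}T_\bu(n)H_\bv(n),\qquad
T_\bs(n)=\sum_{\bs=(\bu,\bv)}T_\bu(n+1)M_\bv(n).
\end{equation}
By Corollary \ref{cor:rational}, we can choose the large frame $(k,e)$ so that, for large $n$,
\[
u_{e(n+1)}=\mu(z_n)u_{en},\qquad M_\bs(n)=B_\bs(z_n)u_{en}^{w(\bs)},
\]
with $\mu\in\cF^\times$ and $B_\bs\in\cF$. Let $k_1$ be a finite extension of $k$ containing all $u_d$, all $S_d(s;\varphi)$, and the Laurent coefficients of $\mu$ and the $B_\bs$.

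\begin{lemma}\label{lem:tails}
For $\bs\in\mathcal I$ there is a convergent $\Psi_\bs\in k_1((z))$ with $T_\bs(n)=\Psi_\bs(z_n)u_{en}^{w(\bs)}$ for large $n$. If $\bs=(\bs',s)$ has depth $r\ge1$, then
\begin{equation}\label{eq:diff}
\mu^{w(\bs)}\sigma\Psi_\bs=\Psi_\bs-B_{(s)}\Psi_{\bs'}+\cdots,
\end{equation}
where the dots are an $\cF$-linear combination of series $\Psi_\bu$ of depth at most $r-2$.
\end{lemma}

\begin{proof}
We have $\Psi_\emptyset=1$, and we use induction on the depth. By \eqref{eq:cut},
\[
T_\bs(n)-T_\bs(n+1)=h(z_n)u_{en}^{w(\bs)}
\]
for a convergent $h\in k_1((z))$. Put $a=w(\bs)\ord_z(\mu)/(Q-1)$. Then $\log|u_{en}^{w(\bs)}|=a\log|z_n|+O(n)$. So \eqref{eq:decay} forces $h=0$ or $a+\ord_zh>0$. Define
\[
\Psi_\bs=\sum_{i\ge0}\bigl(\mu\cdot\sigma\mu\cdots\sigma^{i-1}\mu\bigr)^{w(\bs)}\sigma^ih .
\]
If $h\neq0$, the $i$-th term has order $o_i=(a+\ord_zh)Q^i-a$. On a small punctured disc its absolute value is at most $C^{i+1}|z|^{o_i}$. Hence the sum converges both $z$-adically and analytically, and it has the required values.

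The second identity of \eqref{eq:cut} now gives
\[
\Psi_\bs=\sum_{\bs=(\bu,\bv)}B_\bv\,\mu^{w(\bu)}\sigma\Psi_\bu .
\]
Inverting this unitriangular system gives \eqref{eq:diff}.
\end{proof}

\subsection{Independence of the series}

The field $\cF'$ is a separable algebraic extension of $\cF$, and it is stable under $\sigma$.

\begin{lemma}\label{lem:firstorder}
Let $x\in\cF'$.
\begin{enumerate}[\normalfont(1)]
\item If $\sigma x=\mu^jx$ with $j\ne0$, then $x=0$.
\item If $(s)\in\mathcal I$, then $\mu^s\sigma x-x\neq B_{(s)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in\cF$, these are the two parts of Proposition \ref{prop:telescope}. Indeed, the first equation says that $x(y_n)u_{en}^{-j}$ is eventually constant. Equality in (2) would say that $S_{<en}(s;\varphi)-x(y_n)u_{en}^s$ is eventually constant.

It remains to show that $\sigma x=\mu^jx+h$, with $j\ne0$ and $h\in\cF$, implies $x\in\cF$. Let $P$ be the minimal polynomial of $x$ over $\cF$, of degree $m$ and discriminant $\Delta\ne0$. The element $\sigma x$ also has degree $m$, so its minimal polynomial is
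\[
(\sigma P)(Y)=\mu^{jm}P\bigl((Y-h)/\mu^j\bigr).
\]
Hence $\sigma\Delta=\mu^{jm(m-1)}\Delta$. By the case already treated, $m=1$.
\end{proof}

\begin{proposition}\label{prop:functional}
The series $\Psi_\bs$, $\bs\in\mathcal I$, are linearly independent over $\cF'$.
\end{proposition}

\begin{proof}
Suppose that there is a nontrivial relation $\sum c_\bs\Psi_\bs=0$. Choose one whose largest depth $r$ is minimal, and then one with the fewest terms of depth $r$. Clearly $r\ge1$. Normalize it so that $c_\bt=1$ for some $\bt=(\bt',s)$ of depth $r$.

Apply $\sigma$, multiply by $\mu^{w(\bt)}$, use \eqref{eq:diff}, and subtract the original relation. The term $\Psi_\bt$ cancels and no new term of depth $r$ appears. By minimality, all the resulting coefficients vanish.

In depth $r$ this says $\sigma c_\bs=\mu^{w(\bs)-w(\bt)}c_\bs$. By Lemma \ref{lem:firstorder}(1), $c_\bs=0$ unless $w(\bs)=w(\bt)$. So $\bt$ is the only tuple of depth $r$ in the relation that begins with $\bt'$. The coefficient of $\Psi_{\bt'}$ then gives
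\[
\mu^s\sigma c_{\bt'}-c_{\bt'}=B_{(s)},
\]
contrary to Lemma \ref{lem:firstorder}(2).
\end{proof}

\subsection{End of the proof}

Suppose that $\sum_{\bs\in\mathcal I}c_\bs\zeta_\varphi(\bs)=0$, with $c_\bs\in\Kb$ not all zero. Enlarge $k_1$ to contain the $c_\bs$. By \eqref{eq:cut} and Lemma \ref{lem:tails}, for large $n$,
\[
\sum_{\bu\in\mathcal I}x_\bu(n)\Psi_\bu(z_n)=0,\qquad
x_\bu(n)=u_{en}^{w(\bu)}\sum_{\bv:\ (\bu,\bv)\in\mathcal I}c_{(\bu,\bv)}H_\bv(n).
\]
If $\bu$ has maximal depth among the tuples with $c_\bu\ne0$, then $x_\bu(n)\ne0$.

The value at $y_n$ of a fixed element of $\cF$ has Weil height $O(Q^n)$. Since $\sum_{i<n}Q^i=O(Q^n)$, the same bound holds for $u_{en}$, and then for $M_\bs(n)$. The vector $(H_\bs(n+1))_\bs$ is obtained from $(H_\bs(n))_\bs$ by a matrix whose nonzero entries are among the $M_\bs(n)$. So this vector has height $O(Q^n)$, and so does $(x_\bu(n))_\bu$.

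Lemma \ref{lem:mahler} now contradicts Proposition \ref{prop:functional}. As $w$ was arbitrary, Theorem \ref{thm:B} is proved.\qed

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

We return to the frame used in Proposition \ref{prop:interp}. Let $s_0$ be $\varphi$-even.

\subsection{Products of two power sums}

Let $\ell\geq1$ satisfy $1-\ell\equiv s_0\pmod{q^\delta-1}$, and let $\kappa\ge\ell$. Let $\mathcal J$ be the set of $\ell$-element subsets of $\{\delta,2\delta,\dots,\kappa\delta\}$. The numbers
\[
s_J=q^{\kappa\delta}\nu(J)=q^{\kappa\delta}-\sum_{j\in J}q^{\kappa\delta-j}\qquad(J\in\mathcal J)
\]
are distinct positive integers congruent to $s_0$. Hence they are $\varphi$-even. Consider the sequences, indexed by $d\ge0$,
\[
Y_J(d)=S_{<d}(s_J;\varphi),\qquad Y_J^+(d)=Y_J(d+1).
\]
For a multiset $M$ of size $2\ell$, let $\mathcal V_M$ be the $\Kb$-span of the products of $Y_J$ or $Y_J^+$ with $Y_{J'}$ or $Y_{J'}^+$, over all $J,J'\in\mathcal J$ whose multiset union is $M$.

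\begin{lemma}\label{lem:products}
We have $\dim\mathcal V_M\le C\ell^42^\ell$, with $C$ independent of $\ell$, $\kappa$ and $M$.
\end{lemma}

\begin{proof}
Take $c=\lceil\ell/((q-1)\delta)\rceil+1$. Since $q^{1/(q-1)}\le2$, we have $c^4q^{\delta c}=O(\ell^42^\ell)$.

Fix $d_*\geq0$ such that $r=\lceil(d_0-\deg\fb)/\delta\rceil$ satisfies the hypothesis of Proposition \ref{prop:interp} for every representative $\fb$ and every $d_0\ge d_*$. For $d_*\le d_0\le d_*+e$, that proposition and \eqref{eq:even} give
\[
Y_J(d_0+\delta c+en)=\bigl(R_{J,d_0}(y_n)\,\Lambda_n\langle J\rangle\bigr)^{q^{\kappa\delta}}\qquad(n\ge0).
\]
Here $R_{J,d_0}$ is a $\Kb$-linear combination of the functions $R_J$ attached to finitely many pairs $(\fb,r)$. These pairs do not depend on $\ell$ or $\kappa$.

For the $J,J'$ under consideration, $\Lambda_n\langle J\rangle\Lambda_n\langle J'\rangle$ depends only on $M$ and $n$. By Proposition \ref{prop:interp}(2), the products $R_{J,d_0}R_{J',d_0'}$ have joint height $O(\ell^42^\ell)$. So they span a space of dimension $O(\ell^42^\ell)$. Raising sequences to the power $q^{\kappa\delta}$ preserves the dimension of their span over $\Kb$.

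This bounds the restriction of $\mathcal V_M$ to each of the $e$ progressions $d=d_0+\delta c+en$ with $d_*\le d_0<d_*+e$. Only $d_*+\delta c=O(\ell)$ indices $d$ remain.
\end{proof}

Let $\mathcal V=\bigoplus_M\mathcal V_M$ be the external direct sum. There are at most $\binom{\kappa+2\ell-1}{2\ell}$ multisets $M$ with $\mathcal V_M\neq0$, while $|\mathcal J|=\binom\kappa\ell$. Therefore
\[
\limsup_{\kappa\to\infty}\frac{\dim\mathcal V}{|\mathcal J|^2}\le C\ell^42^\ell\binom{2\ell}\ell^{-1}.
\]
The right side tends to $0$ as $\ell\to\infty$. We choose $\ell$, and then $\kappa$, so that
\begin{equation}\label{eq:count}
2\dim\mathcal V<|\mathcal J|^2 .
\end{equation}

\subsection{The relation}

Put $X_J=Y_J^+-Y_J$, so that $X_J(d)=S_d(s_J;\varphi)$. Define a linear map
\begin{gather*}
\Kb^{\mathcal J^3}\longrightarrow(\mathcal V\otimes\Kb^{\mathcal J})\oplus(\Kb^{\mathcal J}\otimes\mathcal V),\\
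(J_1,J_2,J_3)\longmapsto\bigl(X_{J_1}Y_{J_2}\otimes J_3,\ J_1\otimes Y_{J_2}^+X_{J_3}\bigr).
\end{gather*}
Each product is placed in the summand indexed by the union of its two sets. The sum $s_J+s_{J'}$ depends only on that union, so the map respects the grading by $s_{J_1}+s_{J_2}+s_{J_3}$. By \eqref{eq:count}, its kernel contains a nonzero homogeneous vector $\rho$.

For all $d_1>d_3\ge0$ we have $\sum_{d_1>d_2>d_3}X_{J_2}(d_2)=Y_{J_2}(d_1)-Y_{J_2}^+(d_3)$. It follows that
\[
\sum_{J_1,J_2,J_3}\rho_{J_1,J_2,J_3}\sum_{d_2:\ d_1>d_2>d_3}X_{J_1}(d_1)X_{J_2}(d_2)X_{J_3}(d_3)=0 .
\]
Index $\rho$ by the triples $\bt=(s_{J_1},s_{J_2},s_{J_3})$, and put $\rho_\bt=0$ for other triples. In $\zeta_\varphi(\bu,\bt,\bv)$, the degrees attached to $\bu$ and $\bv$ are constrained only by $d_1$ and $d_3$. Hence $\sum_\bt\rho_\bt\zeta_\varphi(\bu,\bt,\bv)=0$ for all $\bu,\bv$.

\subsection{The dimension over $\F_p$}

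Normalize $\rho_{\bt_0}=1$ for some triple $\bt_0$, of weight $w_0$. Cut each tuple, starting from the left, into consecutive triples and at most two remaining entries. Call the tuple \emph{reduced} if none of these triples is $\bt_0$.

Our relation allows us to replace each such triple $\bt_0$ by $-\sum_{\bt\ne\bt_0}\rho_\bt\bt$. So every value of weight $w$ lies in the $\F_p$-span of the products $m\,\zeta_\varphi(\bs)$, where $\bs$ is reduced of weight $w$ and $m$ is a monomial of degree at most $w$ in the $\rho_\bt$. The number of these monomials grows polynomially in $w$.

With $y=x/(1-x)$, the generating series of the reduced tuples by weight is
\[
(1+y+y^2)\sum_{i\ge0}(y^3-x^{w_0})^i .
\]
The series $y^3-x^{w_0}$ has nonnegative coefficients and radius of convergence $1$. Its value at $x=1/2$ is $1-2^{-w_0}<1$. So the generating series converges at some $x>1/2$, and the $\F_p$-dimension in weight $w$ is $O(\lambda^w)$ with $\lambda<2$.\qed

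\section{Proofs of Theorem \ref{thm:A} and Corollary \ref{cor:D}}\label{sec:A}

\subsection{Proof of Theorem \ref{thm:A}}

Theorem \ref{thm:B} shows that (3) implies (2), and (2) clearly implies (1). If (3) fails, Theorem \ref{thm:C} shows that the $2^{w-1}$ values of weight $w$ are linearly dependent over $\F_p$ for all large $w$. So (1) implies (3).\qed

\subsection{Proof of Corollary \ref{cor:D}}

Let $\varphi$ be the indicator of a class. Then an integer $s$ is $\varphi$-even if and only if $\iota$ is trivial and $q^\delta-1$ divides $s$. For $\fn=A$, the map $\iota$ is trivial exactly when $\delta=1$. For $\fn\ne A$, it is trivial exactly when $q^\delta=2$. Theorems \ref{thm:B} and \ref{thm:C} now give (1), (2) and (4).

If $\varphi$ is a character, then $\varphi\circ\iota$ is a character of $\F_\infty^\times$. It equals $\varepsilon\mapsto\varepsilon^{-s}$ for some $s\ge1$, and Theorem \ref{thm:C} gives (3).\qed

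\end{document}
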